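\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}_2}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega^{\mathrm{spin}}}
\newcommand{\rOm}{\widetilde{\Omega}^{\mathrm{spin}}}
\newcommand{\hK}{\widehat{K}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\scal}{\operatorname{scal}}

\begin{document}
\title{Positive scalar curvature on small covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We attach to a simple $n$-polytope $P$ a class in the real $K$-homology of the flag complex spanned by its pairs of intersecting facets. Suppose that $n\geq5$ and that this complex has no homology in degrees $\geq n+4$. We prove that a small cover over $P$ has a metric of positive scalar curvature exactly when the class vanishes, and that the metric can then be chosen invariant. After multiplication by a power of a fixed $8$-manifold, the criterion holds for every $P$. We also show that the small covers over cubes are the only ones which admit nonnegative but not positive scalar curvature. Finally, the invariant comes from a stable homotopy class, and every such class is realized by a real toric manifold.
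\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $P=\{x\in\R^n \mid \ell_1(x)\geq0,\ldots,\ell_m(x)\geq 0\}$ be a simple convex polytope of dimension $n\geq2$, where the affine function $\ell_i$ defines the facet $F_i$. The \emph{real moment-angle manifold} of $P$ is the closed smooth $n$-manifold
$$
R_P=\{(x,t)\in\R^n\times\R^m \mid t_i^2=\ell_i(x)\text{ for all }i\}.
$$
The group $G=\ZZ^m$ acts on it by changing the signs of the $t_i$, with orbit space $P$. A homomorphism $\lambda:G\to\ZZ^n$ is \emph{characteristic} if, at each vertex of $P$, it sends the generators belonging to the $n$ facets through that vertex to a basis. In this case $\ker\lambda$ acts freely. The quotients $M(\lambda)=R_P/\ker\lambda$ are the \emph{small covers} over $P$ of Davis and Januszkiewicz \cite{DJ}, and we give them the quotient smooth structure.

A Riemannian metric will be called \emph{psc} if its scalar curvature is everywhere positive. A $\ZZ^n$-invariant metric on $M(\lambda)$ is the same as a $G$-invariant metric on $R_P$. Either one turns $P$ into a Riemannian polyhedron whose facets are totally geodesic and meet at right angles. We ask which small covers have psc metrics, invariant or not. In dimension three the answer is known.

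\begin{theorem}[\cite{WY}]
A small cover over a simple $3$-polytope $P$ has a metric of nonnegative scalar curvature if and only if $P$ is a cube or is obtained from a simplex by truncating vertices repeatedly.
\end{theorem}

Small covers over cubes, also called real Bott manifolds, were enumerated by acyclic digraphs in \cite{Ch} and classified up to diffeomorphism in \cite{KM,CMO}. They are flat. Kuroki, Masuda and Yu \cite{KMY} studied small covers under conditions on the sectional and Ricci curvature. For scalar curvature, Gromov \cite{Gr} asked which combinatorial types occur among mean convex polyhedra with acute dihedral angles in psc manifolds. Yu \cite{Yu} solved the non-obtuse version of this problem in dimension three by means of $R_P$, and gave examples in higher dimensions. Marcinkowski \cite{Ma} used small covers to construct rationally inessential manifolds without psc metrics. A recent preprint \cite{OA} shows that closed oriented psc manifolds are always rationally inessential; we do not use it. As far as we know, no necessary and sufficient condition for small covers has been given beyond dimension three.

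The paper is organized as follows. In Section~\ref{sec:flag} we define a $K$-homology class which depends only on the combinatorial type of $P$, state the main result (Theorem~\ref{thm:main}), and prove that the class is an obstruction. In Section~\ref{sec:construct} we construct invariant psc metrics when the class vanishes in connective $K$-homology and $n\geq5$. This decides the question for all small covers of dimension $n\geq 5$ over polytopes in which no $n+5$ facets meet pairwise, and in a stable form for all small covers. The strategy is that of Gromov--Lawson, Rosenberg and Stolz (see \cite{RS}); what we add is a bordism theory for the faces of $P$ in which this strategy can be carried out equivariantly. In Section~\ref{sec:cubes} we characterize the small covers over cubes by scalar curvature in every dimension. In Section~\ref{sec:values} we show that the invariant can be prescribed arbitrarily. For instance, the Hopf map $\eta$ produces real toric manifolds without psc metrics, whereas the Hopf map $\nu$ produces ones with invariant psc metrics.

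\section{Small covers and flag complexes}\label{sec:flag}

\subsection{An invariant of the polytope}
Write $[m]=\{1,\ldots,m\}$. Let $K$ be the \emph{nerve} of $P$, that is, the simplicial complex of those $\sigma\subset[m]$ with $\bigcap_{i\in\sigma}F_i\neq\emptyset$. It is an $(n-1)$-sphere. Let $\hK$ be the complex of those $\sigma\subset[m]$ for which the facets $F_i$, $i\in\sigma$, meet \emph{pairwise}. This is the flag complex with the same edges as $K$. Consider the inclusion
$$
\iota_P: S^{n-1}\cong K\longrightarrow \hK .
$$
Let $ko$ and $KO$ denote connective and periodic real $K$-homology. We define
$$
\alpha(P)\in\widetilde{ko}_{n-1}(\hK),\qquad \alpha^{\per}(P)\in\widetilde{KO}_{n-1}(\hK)
$$
to be the images under $\iota_P$ of the fundamental class of $S^{n-1}$. They are determined up to sign.

\begin{theorem}\label{thm:main}
Let $P$ be a simple polytope of dimension $n\geq5$ such that $H_j(\hK;\Z)=0$ for all $j\geq n+4$. Then the following are equivalent.
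\begin{enumerate}
\item $\alpha(P)=0$.
\item $R_P$ has a $G$-invariant psc metric.
\item $R_P$ has a psc metric.
\item $\alpha^{\per}(P)=0$.
\end{enumerate}
If $M$ is any small cover over $P$, they are also equivalent to each of the following.
\begin{enumerate}
\setcounter{enumi}{4}
\item $M$ has a $\ZZ^n$-invariant psc metric.
\item $M$ has a psc metric.
\end{enumerate}
The implications $(1)\Rightarrow(2)\Leftrightarrow(5)\Rightarrow(6)\Rightarrow(3)\Rightarrow(4)$ hold without the hypothesis on $\hK$, and only the first of them needs $n\geq5$.
\end{theorem}

The hypothesis holds if no $n+5$ facets of $P$ meet pairwise, since then $\dim\hK\leq n+3$. Note that the answer does not depend on $\lambda$.

Fix a closed simply connected spin $8$-manifold $J$ with $\widehat A(J)=1$. The stable form of the criterion needs no hypothesis.

\begin{theorem}\label{thm:stable}
Let $M$ be a small cover over a simple polytope $P$. Then $M\times J^k$ has a psc metric for some $k\geq0$ if and only if $\alpha^{\per}(P)=0$. In this case, for large $k$, the metric can be chosen $\ZZ^n$-invariant.
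\end{theorem}

Both proofs are completed in Section~\ref{sec:end}.

\subsection{The obstruction}
For a simplicial complex $L$ with vertex set $[m]$, put
$$
R_L=\{t\in[-1,1]^m \mid \{i : |t_i|<1\}\in L\}.
$$
Then $R_K$ is $G$-homeomorphic to $R_P$. Let $C$ be the right-angled Coxeter group with generators $s_i$, $i\in[m]$, in which $s_i$ and $s_j$ commute when $F_i\cap F_j\neq\emptyset$. Both $R_K$ and $R_{\hK}$ have fundamental group $\pi=\ker(C\to G)$, and $R_{\hK}$ is aspherical \cite{Da}.

\begin{theorem}[\cite{Ro,BJS,HK,BK}]\label{thm:index}
If $Z$ is a closed spin psc manifold of dimension $q$, then every map $Z\to R_{\hK}$ sends the fundamental class of $Z$ to zero in $KO_q(R_{\hK})$.
\end{theorem}

Indeed, by Rosenberg's theorem \cite{Ro} this class lies in the kernel of the real assembly map of the torsion-free group $\pi$. Subgroups of Coxeter groups have the Haagerup property \cite{BJS}, so the assembly map is an isomorphism by \cite{HK} and \cite{BK}.

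\begin{proposition}\label{prop:obstruction}
If $R_P\times J^k$ has a psc metric for some $k\geq0$, then $\alpha^{\per}(P)=0$.
\end{proposition}

\begin{proof}
The manifold $R_P$ is a regular level set in a Euclidean space, so it is spin. The class of $J$ in $KO_8(\mathrm{pt})$ is invertible. Hence Theorem~\ref{thm:index} shows that the inclusion $R_K\to R_{\hK}$ sends the $KO$-fundamental class of $R_K$ to zero.

For any $L$, the open subset $R_L\cap(0,1]^m$ of $R_L$ is an open cone on $L$. Collapsing its complement gives a map $R_L\to\Sigma L$, natural for inclusions of complexes. For $L=K$ this map collapses the complement of an open $n$-cell, so it sends the fundamental class to a generator of $\widetilde{KO}_n(\Sigma K)\cong\Z$. By naturality, $\Sigma\iota_P$ sends this generator to zero. This says that $\alpha^{\per}(P)=0$.
\end{proof}

\begin{corollary}\label{cor:vertex}
Suppose that $P$ has a vertex such that no further facet meets all the $n$ facets through it. Then no small cover over $P$ has a psc metric.
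\end{corollary}

\begin{proof}
The vertex corresponds to an $(n-1)$-simplex of $K$ which is maximal in $\hK$. Collapsing the complement of its interior gives a map $\hK\to S^{n-1}$ of degree $\pm1$ on $K$. Thus $\alpha^{\per}(P)\neq0$.
\end{proof}

\begin{lemma}\label{lem:per}
If $H_j(\hK;\Z)=0$ for all $j\geq n+4$, then $\widetilde{ko}_{n-1}(\hK)\to\widetilde{KO}_{n-1}(\hK)$ is injective.
\end{lemma}

\begin{proof}
Let $T$ be the cofiber of $ko\to KO$. The kernel is a quotient of $\widetilde T_n(\hK)$. We have $\pi_qT=0$ for $q>-4$ and $\pi_{-4}T=\Z$. So the terms of total degree $n$ in the Atiyah--Hirzebruch spectral sequence are $H_{n+4}(\hK;\Z)$ and the groups $H_{n+q}(\hK;\pi_{-q}T)$ with $q\geq5$. They all vanish.
\end{proof}

\section{Constructing invariant metrics}\label{sec:construct}

\subsection{Cycles and their doubles}
Fix a simplicial complex $L$ with vertex set $[m]$, and consider the open sets
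$$
U=\{y\in\R^m\mid \{i: y_i\leq0\}\in L\},\qquad A=\{y\in U\mid y_i<0\text{ for some }i\}.
$$
The set $U$ is star-shaped about $(1,\ldots,1)$. The set $A$ is covered by the sets $A_i=\{y\in U\mid y_i<0\}$. The intersection $\bigcap_{i\in\sigma}A_i$ is empty if $\sigma\notin L$. Otherwise it is star-shaped about the point with coordinates $-1$ on $\sigma$ and $1$ elsewhere. By the nerve theorem $A\simeq L$, and therefore
$$
\Om_n(U,A)\cong\rOm_{n-1}(A)\cong\rOm_{n-1}(L).
$$

A \emph{cycle} is a compact spin $n$-manifold $N$ with a smooth map $\varphi:(N,\partial N)\to(U,A)$. We call it \emph{regular} if, for each $\sigma\subset[m]$, zero is a regular value of $(\varphi_i)_{i\in\sigma}$ on the interior of $N$. For a regular cycle,
$$
X=\varphi^{-1}([0,\infty)^m)
$$
is a compact manifold with corners in the interior of $N$. Its \emph{faces} are $X_\sigma=\{x\in X\mid\varphi_i(x)=0\text{ for }i\in\sigma\}$. The face $X_\sigma$ has codimension $|\sigma|$ and is empty unless $\sigma\in L$. The \emph{double}
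$$
DX=\{(x,t)\in N\times\R^m\mid t_i^2=\varphi_i(x)\text{ for all }i\}
$$
is a closed smooth $G$-manifold with orbit space $X$.

By Sard's theorem, any cycle becomes regular after a suitable small constant vector is subtracted from $\varphi$. If the cycle was already regular, this changes neither $X$ with its faces nor the $G$-manifold $DX$, up to diffeomorphism. The same applies to bordisms. We say that a class in $\Om_n(U,A)$ is \emph{positive} if it is represented by a regular cycle whose double has an invariant psc metric. The positive classes form a subgroup, by disjoint union and reversal of the spin structure.

\begin{example}\label{ex:P}
Let $L=\hK$. Let $N$ be a smooth convex body which contains $P$ in its interior and is close to $P$, and let $\varphi=(\ell_1,\ldots,\ell_m)$. This is a regular cycle with $X=P$ and $DX=R_P$. The convex sets $N\cap\{\ell_i<0\}$ cover $N\setminus P\simeq\partial N$, and the nerve of this cover is $K$. So $\varphi|_{\partial N}$ corresponds to $\iota_P$ under $A\simeq\hK$. Hence the image of the cycle in $ko_n(U,A)\cong\widetilde{ko}_{n-1}(\hK)$ is $\pm\alpha(P)$.
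\end{example}

\subsection{Surgery along the faces}
We use the equivariant form of the surgery theorem of Gromov and Lawson \cite{GL}, and a standard result on handle decompositions.

\begin{theorem}[\cite{BB,Ha}]\label{thm:surgery}
Let $Z$ be a closed $G$-manifold with an invariant psc metric. Let $Z'$ be obtained from $Z$ by equivariant surgery on $G\times_H(S(V_1)\times D(V_2))$, where $V_1,V_2$ are orthogonal representations of a subgroup $H$. If the codimension $\dim V_2$ is at least $3$, then $Z'$ has an invariant psc metric.
\end{theorem}

\begin{lemma}[\cite{Wa}]\label{lem:wall}
Let $S$ be a compact connected smooth $d$-manifold and $S_0\subset\partial S$ a compact submanifold of dimension $d-1$. If $(S,S_0)$ is $r$-connected and $r\leq d-4$, then $S$ is obtained from a collar on $S_0$ by attaching handles of index greater than $r$.
\end{lemma}

The equivariant bordism theorem of Hanke \cite{Ha} concerns orientation preserving actions. The following is a counterpart for actions generated by reflections.

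\begin{theorem}\label{thm:bordism}
Let $(N,\varphi)$ be a regular cycle of dimension $n\geq5$. Assume that
\begin{enumerate}
\item $X$ is simply connected,
\item $X_{\{i\}}$ is nonempty and connected for each $i\in[m]$,
\item $X_{\{i,j\}}$ is nonempty for each edge $\{i,j\}$ of $L$.
\end{enumerate}
If the class of the cycle is positive, then $DX$ has an invariant psc metric.
\end{theorem}

\begin{proof}
Choose a regular cycle in the same class whose double $DX'$ has an invariant psc metric, and a regular bordism $\Phi$ between the two cycles. Then $W=\Phi^{-1}([0,\infty)^m)$ is a compact spin $(n+1)$-manifold with corners. Its boundary consists of $X$, $X'$ and the faces $W_{\{i\}}$, and $W_\sigma=\emptyset$ unless $\sigma\in L$. Its double $DW$ is a $G$-bordism between $DX$ and $DX'$. From now on we forget $\Phi$ and keep only $W$ with its faces. Let $G_\sigma\subset G$ be the subgroup generated by the sign changes in $\sigma$, acting on $\R^\sigma$ in the standard way. Put $d_\sigma=n+1-|\sigma|$.

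\emph{Step 1: improving $W$.}
Let $S^k$ be a sphere in the interior of $W_\sigma$ with trivialized normal bundle. It determines an embedding of $G\times_{G_\sigma}(S^k\times D(\R^{d_\sigma-k}\oplus\R^\sigma))$ in the interior of $DW$. Equivariant surgery on it gives the double of a new manifold with corners, with the same ends $X$ and $X'$. The face $W_\sigma$ changes by an ordinary surgery. For $\tau\subsetneq\sigma$, a $(k+1)$-handle is attached to $W_\tau$. For $\tau\not\subset\sigma$, the face $W_\tau$ does not change. For $k\leq2$ and $d_\sigma-k\geq 3$, the trivialization can be chosen so that $W$ remains spin. We perform such surgeries in the following order.
\begin{itemize}
\item[(a)] For each edge $\{i,j\}$ of $L$, we make $W_{\{i,j\}}$ connected by surgeries on $0$-spheres.
\item[(b)] For each $i$, we make the orientable $n$-manifold $W_{\{i\}}$ simply connected by surgeries on $0$-spheres and circles.
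\item[(c)] We make $W=W_\emptyset$ $2$-connected by surgeries on spheres of dimension at most $2$. This is possible because $W$ is spin and $n+1\geq6$.
\end{itemize}
No surgery spoils an earlier one. By the assumptions (1)--(3), the pair $(W_\sigma,X_\sigma)$ is now $(2-|\sigma|)$-connected for every $\sigma\in L$ with $|\sigma|\leq2$.

Since $n\geq5$, we have $2-|\sigma|\leq d_\sigma-4$. So Lemma~\ref{lem:wall} applies to these pairs, after corners are rounded. For $|\sigma|\geq3$ take any handle decomposition of $W_\sigma$ on $X_\sigma$. In all cases $W_\sigma$ is built from a collar on $X_\sigma$ by handles whose index $k$ satisfies
\begin{equation}\label{eq:index}
k+|\sigma|\geq3 .
\end{equation}

\emph{Step 2: an equivariant handle decomposition.}
Choose compatible collars of the faces $W_{\{i\}}$. Let $S_\sigma\cong W_\sigma$ be the result of removing from $W_\sigma$ the open collars of the faces $W_{\{j\}}$ with $j\notin\sigma$. Then $DW$ is the union of the blocks
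$$
G\times_{G_\sigma}(S_\sigma\times[-1,1]^\sigma),\qquad\sigma\in L,
$$
which have disjoint interiors. Start with a collar on $DX$ and attach the blocks in order of increasing $|\sigma|$. The block of $\sigma$ is attached along the $G$-orbit of
$$
\big((S_\sigma\cap X)\times[-1,1]^\sigma\big)\cup\big(S_\sigma\times\partial[-1,1]^\sigma\big).
$$
The part of the block over a collar on $S_\sigma\cap X$ does not change the $G$-diffeomorphism type. A $k$-handle $D^k\times D^{d_\sigma-k}$ of $S_\sigma$ contributes, after corners are rounded, the $G$-handle
$$
G\times_{G_\sigma}\big(D(\R^k\oplus\R^\sigma)\times D^{d_\sigma-k}\big),
$$
attached along $G\times_{G_\sigma}(S(\R^k\oplus\R^\sigma)\times D^{d_\sigma-k})$.

Reading this decomposition from the other end, we see that $DX$ is obtained from $DX'$ by equivariant surgeries of codimensions $k+|\sigma|$. By \eqref{eq:index} and Theorem~\ref{thm:surgery}, $DX$ has an invariant psc metric.
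\end{proof}

\subsection{Positive bordism classes}
We recall the description of the kernel of $\Om_*\to ko_*$. Part (1) below is due to Stolz. Part (2) is due to Jung; see \cite{RS}, and see \cite{Fu} for a proof in terms of smooth manifolds.

\begin{theorem}[\cite{St,Fu}]\label{thm:kernel}
Let $Y$ have the homotopy type of a finite complex, and let $x\in\Om_q(Y)$ map to zero in $ko_q(Y)$.
\begin{enumerate}
\item An odd multiple of $x$ is represented by a composite $E\to B\to Y$, where $B$ is a closed spin manifold and $E\to B$ is a bundle with fiber $\mathbb HP^2$ and structure group $PSp(3)$.
\item There are closed spin psc manifolds $Q_1,\ldots,Q_k$ such that, for some $e\geq0$, the class $2^ex$ vanishes in spin bordism with Baas--Sullivan singularities of types $Q_1,\ldots,Q_k$.
\end{enumerate}
\end{theorem}

Part (2) means the following \cite{Ba}. There are a compact spin manifold with corners $V$ and a map $f:V\to Y$ with
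$$
\partial V=\partial_0V\sqcup(\partial_1V\cup\cdots\cup\partial_kV),
$$
such that $(\partial_0V,f)$ represents $2^ex$. For nonempty $I\subset\{1,\ldots,k\}$, the intersection $\bigcap_{a\in I}\partial_aV$ is a product $Q_I\times B_I$, where $Q_I=\prod_{a\in I}Q_a$. These product structures are compatible with one another, and $f|_{\partial_aV}$ is independent of the $Q_a$-coordinate.

\begin{proposition}\label{prop:positive}
Every class in the kernel of $\Om_n(U,A)\to ko_n(U,A)$ is positive.
\end{proposition}

\begin{proof}
Regard the class as an element $x\in\rOm_{n-1}(A)\subset\Om_{n-1}(A)$. Since the positive classes form a subgroup, it suffices to show that an odd multiple of $x$ and a multiple $2^ex$ are both positive.

Fix $y_0\in A$ and a smooth homotopy $\Theta:U\times[0,1]\to U$ from the identity to the constant map $y_0$. Suppose that a smooth map $f:E\to A$ represents a multiple of $x$. Put
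\begin{equation}\label{eq:cycle}
N=E\times[0,1],\qquad \varphi(z,u)=\Theta(f(z),u)-c,
\end{equation}
where the small vector $c$ is chosen to make the cycle regular. As $x$ is a reduced class, $E$ is a spin boundary. So this cycle represents the same multiple of $x$, up to sign.

\emph{The odd multiple.}
Take $E\to B\to A$ as in Theorem~\ref{thm:kernel}(1). Then $\varphi$ is pulled back from $B\times[0,1]$. Thus $DX$ is an $\mathbb HP^2$-bundle over the double of a regular cycle on $B\times[0,1]$, and this bundle is pulled back from $B$ by a $G$-invariant map. Choose an invariant metric on its base and pull back a $PSp(3)$-connection from $B$. Give the fibers the standard metric multiplied by $\varepsilon^2$. The resulting metric on $DX$ is invariant. By O'Neill's formulas its scalar curvature is $\varepsilon^{-2}\scal(\mathbb HP^2)+O(1)$, which is positive for small $\varepsilon$.

\emph{The multiple $2^ex$.}
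Take $f:V\to A$ as in Theorem~\ref{thm:kernel}(2), and fix psc metrics $g_a$ on $Q_a$. For $a\geq1$ choose compatible collars $\partial_aV\times[0,3)$, disjoint from $\partial_0V$. Let $r_a$ be the collar coordinate, and set $r_a=3$ outside the collar. Call a function on $V$ \emph{basic} if, for each $a$, it is independent of the $Q_a$-coordinate on $\{r_a<3\}$. The $r_a$ are basic, and after a homotopy we may assume that $f$ is smooth and basic.

Choose a smooth function $\chi$ with $\chi(0)=2$, $\chi'<0$ on $[0,1)$ and $\chi=0$ on $[1,3]$. Then
$$
E=\Big\{\sum_a\chi(r_a)=1\Big\}
$$
is a regular level set of a basic function, and at each of its points some $r_a$ is less than $1$. The region $\{\sum_a\chi(r_a)\leq1\}$ is a bordism from $\partial_0V$ to $E$. So $(E,f)$ represents $\pm2^ex$, and we form the cycle \eqref{eq:cycle}. Its double $DX$ is a $G$-invariant submanifold of $V\times[0,1]\times\R^m$, cut out by equations which are basic in the first variable.

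For $I\subset\{1,\ldots,k\}$, the set $\{r_a<3\text{ for }a\in I\}$ is a product with the factor $Q_I$. Choose a product metric $h_I$ on it which is $\bigoplus_{a\in I}g_a$ on that factor. Let $\rho:[0,3]\to[0,1]$ be smooth, equal to $1$ on $[0,2]$ and to $0$ near $3$, and put
$$
h=\sum_I\Big(\prod_{a\in I}\rho(r_a)\prod_{b\notin I}(1-\rho(r_b))\Big)h_I .
$$
The coefficients are basic and add up to $1$. On $\{r_a<2\text{ for }a\in I\}$ only the supersets of $I$ contribute. So there $h$ is a product metric which is $\bigoplus_{a\in I}g_a$ on the factor $Q_I$.

We now shrink these factors at rates depending on the point, as in the collapsing construction of Cheeger and Gromov \cite{CGv}. Let $\beta:[0,3]\to[0,1]$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[3/2,3]$. For $s>0$, define $h_s$ by replacing each summand $g_a$ of $h$ by $e^{-2s\beta(r_a)}g_a$. Let $\bar h_s$ be the restriction to $DX$ of the product of $h_s$ with the Euclidean metric on $[0,1]\times\R^m$. It is $G$-invariant.

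The manifold $DX$ is covered by the open sets
$$
\{r_a<2\text{ for }a\in I,\ \ r_b>3/2\text{ for }b\notin I\}.
$$
On such a set, $DX$ is the product of $Q_I$ with another manifold, because its equations are basic. The metric $\bar h_s$ is a multiply warped product over that manifold. Its base metric does not depend on $s$, and its warping functions are $e^{-s\beta(r_a)}$. Their first and second derivatives, divided by the functions themselves, are $O(s)$ and $O(s^2)$. Hence
$$
\scal(\bar h_s)=\sum_{a\in I}e^{2s\beta(r_a)}\scal(g_a)+O(s^2)\qquad(s\to\infty),
$$
locally uniformly. All terms of the sum are positive, and at every point some $\beta(r_a)$ equals $1$. As $DX$ is compact, $\bar h_s$ is psc for large $s$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:stable}}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $n\geq5$ and $\alpha(P)=0$. By Proposition~\ref{prop:positive}, the class of the cycle in Example~\ref{ex:P} is positive. The polytope $P$ and its facets are contractible, and every edge of $\hK$ is an edge of $K$. So Theorem~\ref{thm:bordism} applies, and $(1)\Rightarrow(2)$.

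The implications $(2)\Leftrightarrow(5)\Rightarrow(6)\Rightarrow(3)$ hold because $R_P\to M$ is a covering with group $\ker\lambda$, and $(2)\Rightarrow(3)$ is trivial. Proposition~\ref{prop:obstruction} gives $(3)\Rightarrow(4)$. Under the hypothesis on $\hK$, Lemma~\ref{lem:per} gives $(4)\Rightarrow(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
Necessity follows from Proposition~\ref{prop:obstruction}. For the converse, recall that $KO$ is obtained from $ko$ by inverting the class $[J]\in ko_8(\mathrm{pt})$. So $\alpha^{\per}(P)=0$ implies $\alpha(P)\cdot[J]^k=0$ for large $k$. Multiply the cycle of Example~\ref{ex:P} by $J^k$. The new cycle has $X=P\times J^k$ and $DX=R_P\times J^k$, and it satisfies the assumptions of Theorem~\ref{thm:bordism}. Its class is positive by Proposition~\ref{prop:positive}. Hence $R_P\times J^k$ has a $G$-invariant psc metric, which descends to $M\times J^k$.
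\end{proof}

\begin{remark}
Two unstable cases are not decided by Theorem~\ref{thm:main}. One is $n=4$ with $\alpha^{\per}(P)=0$, where Lemma~\ref{lem:wall} is not available. The other is $\alpha(P)\neq0=\alpha^{\per}(P)$, which can occur only if $\hK$ has homology in a degree $\geq n+4$.
\end{remark}

\section{Small covers over cubes and nonnegative scalar curvature}\label{sec:cubes}

Kazdan and Warner \cite{KW} divide closed manifolds into three classes: those with a psc metric, those without one but with a metric of nonnegative scalar curvature, and all the others. We determine the small covers in the second class, with no restriction on $n$ or $\hK$. We first need one case of the existence theorem in all dimensions. The surgeries in its proof are those which accompany the flips of a polytope, as in \cite{BM}.

\begin{lemma}\label{lem:universal}
If one facet of $P$ meets all the others, then $R_P$ has an invariant psc metric.
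\end{lemma}

\begin{proof}
Let the facet be $F_m$. After a small perturbation, we may assume that $\ell_m$ is nonconstant on every edge not contained in $F_m$. Consider the invariant function $h=t_m^2-\ell_m(x)$ on
$$
Z=\{(x,t)\in\R^n\times\R^m\mid t_i^2=\ell_i(x)\text{ for }i<m,\ \ t_m^2\leq\ell_m(x)\}.
$$
This is a compact $G$-manifold with boundary $h^{-1}(0)=R_P$. The critical points of $h$ are the points with $t_m=0$ for which $x$ is a vertex $v\notin F_m$ of $P$.

Write $v=F_{i_1}\cap\cdots\cap F_{i_n}$ and $\ell_m=\ell_m(v)+\sum_jc_j\ell_{i_j}$, where all $c_j\neq0$. The functions $t_{i_1},\ldots,t_{i_n},t_m$ are coordinates near such a critical point, and
$$
h=-\ell_m(v)+t_m^2-\sum_jc_jt_{i_j}^2 .
$$
So passing this point changes the level set of $h$ by an equivariant surgery of codimension $1+\#\{j\mid c_j<0\}$.

Suppose that at most one $c_j$ is negative, say $c_j>0$ for $j\neq1$. Then $\ell_m\geq\ell_m(v)>0$ on $F_{i_1}$, so $F_{i_1}$ misses $F_m$, contrary to the assumption. Thus all the surgeries have codimension at least $3$. The level sets just above the minimum are unions of round $n$-spheres, and Theorem~\ref{thm:surgery} completes the proof.
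\end{proof}

\begin{theorem}\label{thm:cube}
A small cover $M$ over $P$ has a metric of nonnegative scalar curvature, but no psc metric, if and only if $P$ is combinatorially a cube.
\end{theorem}

\begin{proof}
If $P$ is a cube, then $R_P$ is a torus with an invariant flat metric. So $M$ is flat, and it has no psc metric by Corollary~\ref{cor:vertex}.

Conversely, suppose that $M$ has no psc metric. By a theorem of Bourguignon (see \cite{KW}), a metric of nonnegative scalar curvature on $M$ is then Ricci flat, and so is its lift to $R_P$. By \cite{CG}, the group $\pi_1(R_P)$ is virtually abelian. Hence so is the Coxeter group $C$.

If $F_i$ were disjoint from two facets $F_j$ and $F_k$, then $C$ would contain $\langle s_i\rangle*\langle s_j,s_k\rangle$, which has a nonabelian free subgroup. So each facet is disjoint from at most one other. By Lemma~\ref{lem:universal}, it is disjoint from exactly one. Thus the facets form $b$ disjoint pairs, $\hK$ is the boundary of the $b$-dimensional cross-polytope, and $C=(\ZZ*\ZZ)^b$. It follows that $\pi_1(R_P)=\Z^b$, and Bochner's theorem gives $b\leq n$. As $K$ is an $(n-1)$-sphere contained in the $(b-1)$-sphere $\hK$, we get $b=n$ and $K=\hK$. Therefore $P$ is a cube.
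\end{proof}

\begin{corollary}
Let $P$ be as in Theorem~\ref{thm:main}. If $\alpha(P)\neq0$ and $P$ is not a cube, then every metric on every small cover over $P$ has negative scalar curvature somewhere.
\end{corollary}

\begin{proof}
Combine Theorems~\ref{thm:main} and~\ref{thm:cube}.
\end{proof}

\section{Values of the invariant}\label{sec:values}

One might expect convexity to force $\iota_P$ to be detected by ordinary homology. We show that it imposes no stable restriction at all.

Recall that a simple polytope is \emph{Delzant} if its facets have integral normal vectors which form a lattice basis at every vertex. The reduction of these vectors modulo $2$ is characteristic, and the corresponding small cover is the real locus of a smooth projective toric variety. A stellar subdivision of the nerve corresponds to the truncation of a face, and it preserves the class of nerves of Delzant polytopes.

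\begin{theorem}\label{thm:realize}
Let $Y$ be a finite connected complex and $\theta\in\pi_k(Y)$, where $k\geq1$. Then there are an integer $p\geq3$, a Delzant polytope $P$ of dimension $n=k+p+1$, and a homotopy equivalence $\hK\simeq\Sigma^pY$ which carries $\iota_P$ to $\pm\Sigma^p\theta$.
\end{theorem}

\begin{proof}
We may assume that $Y$ is a flag complex. Represent $\theta$ by a map which, for each vertex of $Y$, is constant with that value on some open ball. Simplicial approximation then gives a simplicial representative $f:K_0\to Y$ which is onto on vertices, where $K_0$ is an iterated barycentric subdivision of $\partial\Delta^{k+1}$. The complex $K_0$ is the nerve of a Delzant polytope $P_0=\{\ell_a\geq0\mid a\in[p]\}$.

Let $Y_0$ be the flag complex on $[p]$ in which $a$ and $b$ are adjacent when $f(a)$ and $f(b)$ are equal or adjacent. Then $K_0\subset Y_0$, and $f$ extends to a simplicial map $Y_0\to Y$. The preimage of every simplex is a simplex, so this map is a homotopy equivalence. Thus the inclusion $K_0\subset Y_0$ represents $\theta$.

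We start from the double of $P_0$ in the sense of \cite{BBCG},
$$
\{(x,y)\in\R^{k+1}\times\R^p\mid 0\leq y_a\leq\ell_a(x)\text{ for all }a\},
$$
which is a Delzant polytope of dimension $n$. Its nerve has vertices $a$ and $o_a$ for $a\in[p]$. A set of vertices is a simplex exactly when the indices $a$ for which it contains both $a$ and $o_a$ form a simplex of $K_0$. In particular, any two vertices are adjacent, and $O=\{o_1,\ldots,o_p\}$ is a simplex with link $K_0$. We subdivide this nerve in two stages.

First, subdivide $O$ by a new vertex $x_1$. Then, for $j=1,\ldots,p-1$, subdivide the edge $\{x_j,o_j\}$ by a new vertex $x_{j+1}$. This replaces $O$ by the complement of the open facet $O$ in the boundary of the cross-polytope with opposite pairs $(o_j,x_j)$. The link of $x_p$ is now $S*K_0$, where $S\cong S^{p-2}$ is the boundary of the cross-polytope on the first $p-1$ pairs.

Second, for each pair $\{a,b\}\subset[p]$ which is not an edge of $Y_0$, subdivide the edge $\{a,b\}$ by a new vertex $v_{ab}$. Since $\{a,b\}\notin K_0$, this does not alter the star of $x_p$. The triangle $\{a,b,o_p\}$ is present until $\{a,b\}$ is subdivided, so $v_{ab}$ is adjacent to $o_p$.

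Let $K$ be the resulting complex and $P$ a Delzant polytope with nerve $K$. The vertex $o_p$ is adjacent to every other vertex except $x_p$. The neighbors of $x_p$ span the subcomplex $S*Y_0$ of $\hK$. So $\hK$ is obtained from a cone with apex $o_p$ by attaching the cone $x_p*S*Y_0$ along its base. Collapsing the first cone gives a homotopy equivalence
$$
\hK\simeq\Sigma(S*Y_0)\cong\Sigma^pY_0 .
$$
On $K$, this collapse is the degree one map to $\Sigma(S*K_0)\cong\Sigma^pK_0$ followed by the inclusion into $\Sigma^pY_0$. Hence it carries $\iota_P$ to $\pm\Sigma^p\theta$.
\end{proof}

\begin{example}
For the polytope $P$ of Theorem~\ref{thm:realize} we have $n\geq5$, and $\alpha(P)$ is the image of $\pm\theta$ in $\widetilde{ko}_k(Y)$. If $\dim Y\leq k+4$, then Theorem~\ref{thm:main} applies. In the table below, $\eta$, $\nu$ and $\sigma$ are the Hopf maps and $\mu_9$ is the element of Adams. The elements $\eta$, $\eta^2$ and $\mu_9$ have nonzero images in $ko_*(\mathrm{pt})$ \cite{Ad}.
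$$
\begin{tabular}{|c|c c c c c c c|}
\hline
$\theta$ & identity & bottom cell & $\eta$ & $\eta^2$ & $\nu$ & $\sigma$ & $\mu_9$\\ \hline
$\hK\simeq$ & $S^{n-1}$ & $S^{n-1}\cup_d e^{n}$ & $S^{n-2}$ & $S^{n-3}$ & $S^{n-4}$ & $S^{n-8}$ & $S^{n-10}$\\ \hline
$\widetilde{ko}_{n-1}(\hK)$ & $\Z$ & $\Z/d$, $d\geq2$ & $\ZZ$ & $\ZZ$ & $0$ & $0$ & $\ZZ$\\ \hline
psc metric & no & no & no & no & yes & yes & no\\ \hline
\end{tabular}
$$
The last row applies to every small cover over $P$, in particular to the real locus of the toric variety. In the last five columns $K$ bounds in the integral homology of $\hK$, and $\iota_P$ is not stably null-homotopic. So neither the homology class of $K$ nor the stable triviality of $\iota_P$ can replace $\alpha(P)$ in Theorem~\ref{thm:main}.
\end{example}

\end{document}
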